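\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\Y}{\Sigma\times\mathbb S^1}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Blow-up functions and finite type]
{Blow-up functions and the finite type theorem for Donaldson invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Donaldson invariants, finite type, blow-up formula, Floer homology}
\subjclass[2020]{Primary 57R57. Secondary 57R58}

\begin{document}

\begin{abstract}
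We give a short proof of Mu\~noz's theorem that all four-manifolds with
$b^+>1$ have finite type, with no restriction on the fundamental group.
It rests on two facts:

\noindent $\bullet$~Donaldson invariants glue along $\Y$ through a finite
dimensional vector space.

\noindent $\bullet$~The blow-up functions of Fintushel and Stern have a
lattice of zeros unless $x=\pm2$.

\noindent The proof computes no Floer group and uses no Fukaya-Floer
homology. As a supplement, we derive the presentation of the Fukaya-Floer
ring of $\Y$, in $t$-adically complete form, from that of the Floer ring.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kronheimer and Mrowka~\cite{KM} and Fintushel and Stern~\cite{FS} showed that
finitely many cohomology classes govern the Donaldson invariants of a
$4$-manifold of simple type with $b_1=0$ and $b^+>1$. Without the simple type
hypothesis, the structure theory starts from a weaker property, finite type.
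This was conjectured in~\cite{KM2} and established for all $4$-manifolds with
$b^+>1$ by Mu\~noz~\cite{M}. Our aim is a short proof of that theorem.

Let $X$ be a smooth, closed, connected, oriented $4$-manifold with $b^+>1$ and
a homology orientation. Homology has complex coefficients unless others are
shown. Each $w\in H^2(X;\ZZ)$ gives a Donaldson invariant
$$
 D^w_X:\bA(X)=\Sym^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X)\to\CC .
$$
Write $x\in H_0(X)$ for the class of a point. One calls $X$ of
{\bf $w$-finite type} if, for some $n\geq0$, the functional
$z\mapsto D^w_X((x^2-4)^nz)$ vanishes on $\bA(X)$. The
theorem~\cite[theorem 7.2]{M}, which is theorem~\ref{thm:main} below, asserts
this for every such $X$ and every $w$.

The proof in~\cite{M} begins with the ring structure of the Floer cohomology
of $\Y$, for a surface $\Sigma$, found in~\cite{Mring}. It then obtains a
presentation of the Fukaya-Floer ring, which is a deformation over
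$\CC[[t]]$. Finally it compares two intersecting surfaces to show that the
relevant eigenvalues of the point class do not depend on $t$. Two other proofs
are known for simply connected manifolds. Fr{\o}yshov~\cite{Fr} splits $X$
along a homology sphere and proves a nilpotency theorem for reduced Floer
groups, using the exact triangle. Wieczorek~\cite{W} finds structure equations
for embedded spheres and then inducts on the double points of an immersed
sphere. In each case the polynomial $x^2-4$ comes out of explicit relations.

Here we only need to know that {\em some\/} relations exist, and this follows
from the finite dimensionality of Floer homology. One relation shows that $x$
has a minimal polynomial on $D^w_X$. Another shows that, at each root
$\lambda$ of this polynomial, the square of the quotient of the two blow-up
functions is a ratio of exponential polynomials. For $\lambda\neq\pm2$ that
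square is a non-constant elliptic function, and it has too many poles.

Several ingredients are borrowed. Blowing up to reach an odd surface of
self-intersection zero is a device of~\cite{KM}, also used in~\cite{M}.
Floer relations are read as differential equations in~\cite{M,Mbasic}.
Fintushel and Stern~\cite{FSbl} noticed that the discriminant of their
elliptic curve is a multiple of $x^2-4$. Varying $w$ by exceptional classes
to compare products of blow-up functions is done in~\cite{FSbl,W} for spheres.
In~\cite{Mnon} the blow-up formula is used to find the shape of the invariants
once finite type is known. What we have not found in the literature is the
count of zeros that replaces the computation of the relations.

Sections~\ref{sec:floer} and~\ref{sec:blowup} state the two results we quote
and draw one lemma from each. Section~\ref{sec:finite} proves the finite type
theorem in full. Section~\ref{sec:hff} is an independent supplement on the
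presentation of the Fukaya-Floer ring in~\cite[theorem 5.3]{M}. We do not
treat the remaining results of~\cite{M}, such as the explicit bounds on $n$
or the Fukaya-Floer groups of loops in $\Sigma$.

\section{Review of Floer homology}
\label{sec:floer}

\subsection{The gluing theorem}
Let $Y$ be a closed, connected, oriented $3$-manifold. Fix a $U(2)$-bundle
over $Y$ whose first Chern class $c$ is odd on some element of $H_2(Y;\ZZ)$.
We use connections of fixed determinant, modulo gauge transformations of
determinant one. No projectively flat connection is reducible, and after
perturbation there are finitely many of them. They generate the Floer complex,
so its homology $HF_*(Y)$ is a finite dimensional vector space. Reversing the
orientation gives the dual space $HF_*(\overline Y)$.

The following is the standard gluing theorem. See~\cite{BD1}
and~\cite[chapters 5 and 6]{D}, and also~\cite[section 2]{Fr} for the relative
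invariants.

\begin{thm}
\label{thm:gluing}
Let $Z=Z_1\cup_YZ_2$ be a closed $4$-manifold with $b^+>1$, and let
$v\in H^2(Z;\ZZ)$ restrict to $c$. There are linear maps
$\phi^v(Z_1,\cdot):\bA(Z_1)\to HF_*(Y)$ and
$\phi^v(Z_2,\cdot):\bA(Z_2)\to HF_*(\overline Y)$ such that
$$
 D^v_Z(z_1z_2)=\langle\phi^v(Z_1,z_1),\phi^v(Z_2,z_2)\rangle
$$
for all $z_i\in\bA(Z_i)$.
\end{thm}

\subsection{Relations from a surface}
For $h\in H_2(Z)$, let $\bA(h^\perp)\subset\bA(Z)$ be the subalgebra generated
by $x$, by $H_1(Z)$ and by the classes in $H_2(Z)$ orthogonal to $h$. Note
that it contains $h$ when $h\cdot h=0$.

\begin{lem}
\label{lem:relation}
Let $Z$ be a closed $4$-manifold with $b^+>1$. Suppose that
$\Sigma\in H_2(Z;\ZZ)$ and $v\in H^2(Z;\ZZ)$ satisfy $\Sigma\cdot\Sigma=0$ and
$v\cdot\Sigma\equiv1\pmod2$. Then there are non-zero polynomials $P$ and $Q$
in one variable such that
$$
 D^v_Z(P(x)\,z)=D^v_Z(Q(\Sigma)\,z)=0
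 \qquad\text{for all } z\in\bA(\Sigma^\perp).
$$
\end{lem}

\begin{proof}
Represent $\Sigma$ by a connected embedded surface of positive genus. Write
$Z=Z_1\cup_YA$, where $A=\Sigma\times D^2$ is a tubular neighbourhood and
$Y=\Y$. Theorem~\ref{thm:gluing} applies because $v\cdot\Sigma$ is odd.

The vectors $\phi^v(A,x^j)$, $j\geq0$, lie in a finite dimensional space, so
$\phi^v(A,P(x))=0$ for some $P\neq0$. In the same way
$\phi^v(A,Q(\Sigma))=0$ for some $Q\neq0$.

By the Thom isomorphism, $H_1(Z,Z_1)=0$ and $H_2(Z,Z_1)=\CC$, and the map
$H_2(Z)\to H_2(Z,Z_1)$ is intersection with $\Sigma$. Hence every
$z\in\bA(\Sigma^\perp)$ comes from $\bA(Z_1)$, and theorem~\ref{thm:gluing}
gives the result.
\end{proof}

\begin{rem}
The lemma follows equally from the $\ZZ/4\ZZ$-graded form of the gluing
theorem used in~\cite{M,Mring}, which computes $D^v_Z+D^{v+\Sigma}_Z$. With
$H_i$ in degree $4-i$, these two summands are supported in degrees that differ
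by $4$ modulo $8$. To separate them, take $z$ homogeneous and use only
exponents divisible by $4$ in $P$ and $Q$.
\end{rem}

\section{Review of the blow-up formula}
\label{sec:blowup}

\subsection{The blow-up functions}
We write $E$ both for the exceptional class of $X\#\CPb$ and for its
Poincar\'e dual. Linear functionals are applied to formal power series in $s$
coefficient by coefficient.

\begin{thm}[Fintushel and Stern~\cite{FSbl}]
\label{thm:blowup}
There are series $B(x,s)=1+O(s)$ and $S(x,s)=s+O(s^2)$ in $\QQ[x][[s]]$ such
that, for all $X$ with $b^+>1$, all $w\in H^2(X;\ZZ)$ and all $z\in\bA(X)$,
$$
 D^w_{X\#\CPb}(z\,e^{sE})=D^w_X(z\,B(x,s)),\qquad
 D^{w+E}_{X\#\CPb}(z\,e^{sE})=D^w_X(z\,S(x,s)).
$$
If $\lambda\in\CC$ and $\lambda^2\neq4$, then
\begin{equation}
\label{eqn:sigma}
 S(\lambda,s)=e^{-\lambda s^2/6}\,\sigma(s),\qquad
 B(\lambda,s)=e^{-\lambda s^2/6-\zeta(\omega)s}\,
 \frac{\sigma(s+\omega)}{\sigma(\omega)} .
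\end{equation}
Here $\sigma$, $\zeta$, $\wp$ are the Weierstrass functions of the lattice
$\Gamma\subset\CC$ with invariants
$$
 g_2=4\Big(\frac{\lambda^2}{3}-1\Big),\qquad
 g_3=\frac{8\lambda^3-36\lambda}{27},
$$
and $\omega\notin\Gamma$ is a half-period with $\wp(\omega)=-\lambda/3$.
\end{thm}

The exposition in~\cite{FSbl} takes $X$ simply connected, and its introduction
points out that this hypothesis is unnecessary. The formula is used for
general $X$ in~\cite[proof of theorem 7.2]{M} and in~\cite{Mbasic}.

The lattice exists because $g_2^3-27g_3^2=16(\lambda^2-4)\neq0$. The function
$\sigma$ is entire and vanishes exactly on $\Gamma$. So $S(\lambda,s)$ and
$B(\lambda,s)$ are entire, with the disjoint zero sets $\Gamma$ and
$\omega+\Gamma$. This is all that we use of~\eqref{eqn:sigma}.

\subsection{Counting zeros}
An {\bf exponential polynomial} is a finite sum $\sum p_j(s)e^{a_js}$ with
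$p_j\in\CC[s]$ and $a_j\in\CC$. We identify it with its Taylor series at $0$.

If $Q$ is a non-zero polynomial, every formal solution $F\in\CC[[s]]$ of
$Q(d/ds)F=0$ is an exponential polynomial. Indeed, $F$ is determined by its
first $\deg Q$ coefficients, and exponential polynomial solutions realise all
initial conditions.

\begin{lem}
\label{lem:zeros}
Let $\lambda\in\CC$. Suppose that there are exponential polynomials $F\neq0$
and $G$ with
$$
 S(\lambda,s)^2\,F(s)=B(\lambda,s)^2\,G(s)
$$
in $\CC[[s]]$. Then $\lambda=\pm2$.
\end{lem}

\begin{proof}
Suppose $\lambda^2\neq4$. Both sides are then entire, so the identity holds on
$\CC$. At the points of $\omega+\Gamma$ the function $B$ vanishes and $S$ does
not, so $F$ vanishes there. Fix $s_0$ with $F(s_0)\neq0$, and let $\nu(R)$ be
the number of zeros of $F$ in the disc $|s-s_0|\leq R$. As $\Gamma$ has rank
two, there is $\varepsilon>0$ with $\nu(R)\geq\varepsilon R^2$ for large $R$.

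On the other hand, $|F(s)|\leq Ce^{C|s-s_0|}$ for some $C>0$. Jensen's formula
on the disc of radius $2R$ gives
$$
 \nu(R)\log2\leq 2CR+\log C-\log|F(s_0)| .
$$
This is a contradiction for large $R$.
\end{proof}

\section{The finite type theorem}
\label{sec:finite}

\begin{thm}
\label{thm:main}
For every $4$-manifold $X$ with $b^+>1$ and every $w\in H^2(X;\ZZ)$, there is
$n\geq0$ such that $D^w_X((x^2-4)^nz)=0$ for all $z\in\bA(X)$.
\end{thm}

\begin{proof}
Let $h\in H_2(X;\ZZ)$ be twice a class of positive self-intersection. Then
$w\cdot h$ is even and $N=h\cdot h\geq4$. Since $H_2(X)=\CC h\oplus h^\perp$,
\begin{equation}
\label{eqn:span}
 \bA(X)\text{ is spanned by the elements } z\,h^j,
 \quad z\in\bA(h^\perp),\ j\geq0 .
\end{equation}
Let $\tilde X=X\#N\CPb$, with exceptional classes $E_1,\dots,E_N$, and put
$$
 \Sigma=h+E_1+\dots+E_N,\qquad w_1=w+E_1,\qquad w_3=w+E_1+E_2+E_3 .
$$
Then $\Sigma\cdot\Sigma=0$, and $w_k\cdot\Sigma=w\cdot h-k$ is odd for
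$k=1,3$. So lemma~\ref{lem:relation} applies to $\tilde X$ and $\Sigma$ with
$v=w_k$, and gives non-zero polynomials $P_k$ and $Q_k$. The subalgebra
$\bA(h^\perp)$ of $\bA(X)$ is contained in the subalgebra $\bA(\Sigma^\perp)$
of $\bA(\tilde X)$. Applying theorem~\ref{thm:blowup} $N$ times, we get
\begin{equation}
\label{eqn:key}
 D^{w_k}_{\tilde X}(z\,e^{s\Sigma})
 =D^w_X\big(z\,e^{sh}\,S(x,s)^k\,B(x,s)^{N-k}\big)
\end{equation}
for $z\in\bA(X)$ and $k=1,3$. We must show that the ideal
$$
 I=\{p\in\CC[x] : D^w_X(p\,z)=0\text{ for all }z\in\bA(X)\}
$$
contains a power of $x^2-4$.

\medskip
\noindent{\em Step 1. The ideal $I$ is non-zero.}
Write $SB^{N-1}=sU$, where $U=1+O(s)$ is invertible in $\CC[x][[s]]$. By the
choice of $P_1$ and by~\eqref{eqn:key},
$$
 0=D^{w_1}_{\tilde X}(P_1(x)\,z\,e^{s\Sigma})
  =s\,D^w_X(P_1(x)\,z\,e^{sh}\,U)
$$
for all $z\in\bA(h^\perp)$, and hence for all $z\in\bA(h^\perp)[[s]]$. As
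$x\in\bA(h^\perp)$, we may replace $z$ by $zU^{-1}$. This gives
$D^w_X(P_1(x)\,z\,e^{sh})=0$ for all $z\in\bA(h^\perp)$. So $P_1\in I$
by~\eqref{eqn:span}.

\medskip
\noindent{\em Step 2. The monic generator $m$ of $I$ has no roots other than
$\pm2$.}
Suppose $m=(x-\lambda)q$, and put $L(z)=D^w_X(q\,z)$. Since $q\notin I$ and
$m\in I$, we have $L\neq0$ and $L(xz)=\lambda L(z)$ for all $z\in\bA(X)$.
By~\eqref{eqn:span} we can fix $z\in\bA(h^\perp)$ for which the formal series
$f(s)=L(z\,e^{sh})$ is non-zero. For $k=1,3$ set
$$
 F_k(s)=D^{w_k}_{\tilde X}(q\,z\,e^{s\Sigma}).
$$
Both series are exponential polynomials, because
$$
 Q_k(d/ds)F_k=D^{w_k}_{\tilde X}(Q_k(\Sigma)\,q\,z\,e^{s\Sigma})=0 .
$$
By~\eqref{eqn:key},
$$
 F_k(s)=f(s)\,S(\lambda,s)^k\,B(\lambda,s)^{N-k}.
$$
Therefore $F_1\neq0$ and $S(\lambda,s)^2F_1=B(\lambda,s)^2F_3$.
Lemma~\ref{lem:zeros} gives $\lambda=\pm2$.

\medskip
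Thus $m$ divides $(x^2-4)^n$ for $n=\deg m$.
\end{proof}

\begin{rem}
The choice of $h$ only needs $b^+>0$. The hypothesis $b^+>1$ ensures that
theorems~\ref{thm:gluing} and~\ref{thm:blowup} concern the same invariant of
$\tilde X$. The first stretches the metric along $\Y$ and the second along
$3$-spheres. When $b^+=1$ such metrics can lie in different chambers.
\end{rem}

\section{The Fukaya-Floer ring of $\Y$}
\label{sec:hff}

The presentation in~\cite[theorem 5.3]{M} was not needed above, but its proof
can also be shortened. In~\cite{M} the Fukaya-Floer ring is compared with the
cohomology of the moduli space of stable bundles, through degree estimates for
the invariants of $\Sigma\times\mathbb{CP}^1$. We compare it directly with the
Floer ring, and Nakayama's lemma replaces those estimates. The parity
argument, the normalisation of the relations and the two inclusions of ideals
below are Mu\~noz's.

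\subsection{The Floer ring}
Let $\Sigma$ have genus $g\geq1$, and let $\psi_1,\dots,\psi_{2g}$ be a
symplectic basis of $H_1(\Sigma;\ZZ)$. In $\bA(\Sigma)$ put $\alpha=2\Sigma$,
$\beta=-4x$ and $\gamma=-2\sum_{i=1}^g\psi_i\psi_{i+g}$. For $0\leq k\leq g$
let $\Lambda^k_0$ be the primitive part of $\Lambda^kH_1(\Sigma)$. It contains
$\psi_1\cdots\psi_k$. These spaces are pairwise inequivalent irreducible
representations of $\mathrm{Sp}(2g,\ZZ)$, and they generate $\bA(\Sigma)$ as a
$\CC[\alpha,\beta,\gamma]$-module. The {\bf length} of a monomial
$\alpha^a\beta^b\gamma^c$ is $a+b+c$.

In this section $HF_g$ is the $\ZZ/4\ZZ$-graded Floer cohomology of $\Y$, for
the $SO(3)$-bundle with $w_2$ dual to $\bS^1$. As in~\cite{M}, we take its
ring structure as known.

\begin{thm}[{\cite[theorem 16 and proof of corollary 18]{Mring}}]
\label{thm:ring}
The relative invariants of $\Sigma\times D^2$ give an equivariant ring
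epimorphism $\bA(\Sigma)\to HF_g$, which induces
$$
 HF_g=\bigoplus_{k=0}^g\Lambda^k_0\otimes\CC[\alpha,\beta,\gamma]/J_{g-k}.
$$
Here $J_r=(R^1_r,R^2_r,R^3_r)$, with $(R^1_0,R^2_0,R^3_0)=(1,0,0)$ and
\begin{align*}
 R^1_{r+1}&=\alpha R^1_r+r^2R^2_r,\\
 R^2_{r+1}&=(\beta+(-1)^{r+1}8)R^1_r+\tfrac{2r}{r+1}R^3_r,\\
 R^3_{r+1}&=\gamma R^1_r .
\end{align*}
The monomials of length less than $r$ form a basis of
$\CC[\alpha,\beta,\gamma]/J_r$.
\end{thm}

\subsection{Its deformation}
Let $HFF_g$ be the Fukaya-Floer cohomology for the same bundle and the loop
$\mathrm{pt}\times\bS^1$. We use only the formal properties of the theory
(see~\cite{BD2}, and~\cite[section 3]{M} for conventions). Its complex is the
Floer complex tensored with $\CC[[t]]$, where $t$ has degree $-2$, and its
differential reduces to Floer's at $t=0$. It is natural for diffeomorphisms
preserving the loop and for cobordisms. With $\Delta=\mathrm{pt}\times D^2$,
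the relative invariants $\phi(\Sigma\times D^2,z\,e^{t\Delta})$ define a map
\begin{equation}
\label{eqn:epi}
 \bA(\Sigma)[[t]]\to HFF_g
\end{equation}
which lifts that of theorem~\ref{thm:ring}. It is multiplicative for the pair
of pants product, since capping two legs of a pair of pants gives a disc.

We work over $\cP=\CC[\alpha,\beta,\gamma][[t]]$. The statement in~\cite{M} is
written over $\CC[[t]][\alpha,\beta,\gamma]$, of which $\cP$ is the $t$-adic
completion. Since $t$ has negative degree, reduction by degree need not
terminate before completing, and we claim only the completed form.

\begin{thm}
\label{thm:hff}
The map~\eqref{eqn:epi} induces
$$
 HFF_g=\bigoplus_{k=0}^g\Lambda^k_0\otimes\cP/\cJ_{g-k}.
$$
Here $\cJ_r=(\cR^1_r,\cR^2_r,\cR^3_r)$, with
$(\cR^1_0,\cR^2_0,\cR^3_0)=(1,0,0)$ and, for $0\leq r<g$,
\begin{align*}
 \cR^1_{r+1}&=\alpha\cR^1_r+r^2\cR^2_r+\textstyle\sum_jf_{1j}\cR^j_r,\\
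 \cR^2_{r+1}&=(\beta+(-1)^{r+1}8)\cR^1_r+\tfrac{2r}{r+1}\cR^3_r
              +\textstyle\sum_jf_{2j}\cR^j_r,\\
 \cR^3_{r+1}&=\gamma\cR^1_r ,
\end{align*}
for some $f_{ij}\in t\cP$ depending on $r$ and $g$. Each of the two sums over
$j$ is a $\CC[[t]]$-linear combination of monomials of length at most $r$.
\end{thm}

\begin{proof}
Choose a diffeomorphism of $(\Sigma,\mathrm{pt})$ acting as $-1$ on
$H_1(\Sigma)$. By theorem~\ref{thm:ring} it acts on $HF_g$ as $+1$ in even
degrees and as $-1$ in odd degrees. The differentials of the $t$-adic spectral
sequence from $HF_g[[t]]$ to $HFF_g$ are odd and commute with this action, so
they vanish. Thus $HFF_g$ is free of finite rank over $\CC[[t]]$, and
$HFF_g/tHFF_g=HF_g$. By Nakayama's lemma, \eqref{eqn:epi} is onto.

The decomposition into isotypic components now gives the direct sum in the
statement, where $\cJ_{g-k}\subset\cP$ is the annihilator of the image of any
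non-zero element of $\Lambda^k_0$. Each $\cP/\cJ_r$ is a direct summand of
$HFF_g$, hence free over $\CC[[t]]$, and it reduces to
$\CC[\alpha,\beta,\gamma]/J_r$ at $t=0$. So the monomials of length less than
$r$ are a basis of it. In particular $\cJ_0=\cP$.

For $r\geq1$, define $\cR^1_r$, $\cR^2_r$, $\cR^3_r$ as the unique elements of
$\cJ_r$ that differ from $\alpha^r$, $\alpha^{r-1}\beta$,
$\alpha^{r-1}\gamma$, respectively, by $\CC[[t]]$-linear combinations of
shorter monomials. The $R^i_r$ have the same form by their recursion, so
$\cR^i_r\equiv R^i_r\pmod t$. Freeness gives $\cJ_r\cap t\cP=t\cJ_r$. Hence
every element of $\cJ_r$ is a combination of the $\cR^i_r$ plus an element of
$t\cJ_r$. Iterating, and using that $\cP$ is complete, we see that the
$\cR^i_r$ generate $\cJ_r$.

Let $0\leq r<g$ and $k=g-r-1$. Whatever annihilates $\psi_1\cdots\psi_k$ in
$HFF_g$ also annihilates $\psi_1\cdots\psi_{k+1}$, so $\cJ_{r+1}\subset\cJ_r$.
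Moreover
$$
 \gamma\,\psi_1\cdots\psi_k
 =-2\sum_{i=k+1}^g(\psi_1\cdots\psi_k\psi_i)\,\psi_{i+g},
$$
and each bracket lies in $\Lambda^{k+1}_0$, so
$\gamma\cJ_r\subset\cJ_{r+1}$. The second inclusion and uniqueness give
$\cR^3_{r+1}=\gamma\cR^1_r$. By the first inclusion, the elements
$$
 \cR^1_{r+1}-\alpha\cR^1_r-r^2\cR^2_r,\qquad
 \cR^2_{r+1}-(\beta+(-1)^{r+1}8)\cR^1_r-\tfrac{2r}{r+1}\cR^3_r
$$
lie in $\cJ_r$. They vanish at $t=0$ by theorem~\ref{thm:ring}, so they lie in
$t\cJ_r$, and this provides the $f_{ij}$. In each of them the monomials of
length $r+1$ cancel, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD1}
P. J. Braam and S. K. Donaldson,
Floer's work on instanton homology, knots and surgery,
in {\em The Floer memorial volume}, Progr. Math. {\bf 133},
Birkh\"auser, 1995, 195--256.

\bibitem{BD2}
P. J. Braam and S. K. Donaldson,
Fukaya-Floer homology and gluing formulae for polynomial invariants,
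in {\em The Floer memorial volume}, Progr. Math. {\bf 133},
Birkh\"auser, 1995, 257--281.

\bibitem{D}
S. K. Donaldson,
{\em Floer homology groups in Yang-Mills theory},
Cambridge Tracts in Math. {\bf 147}, Cambridge University Press, 2002.

\bibitem{FS}
R. Fintushel and R. J. Stern,
Donaldson invariants of $4$-manifolds with simple type,
{\em J. Differential Geom.} {\bf 42} (1995), 577--633.

\bibitem{FSbl}
R. Fintushel and R. J. Stern,
The blowup formula for Donaldson invariants,
{\em Ann. of Math.} {\bf 143} (1996), 529--546, {\tt alg-geom/9405002}.

\bibitem{Fr}
K. A. Fr{\o}yshov,
Equivariant aspects of Yang-Mills Floer theory,
{\em Topology} {\bf 41} (2002), 525--552, {\tt math/9903083}.

\bibitem{KM}
P. B. Kronheimer and T. S. Mrowka,
Embedded surfaces and the structure of Donaldson's polynomial invariants,
{\em J. Differential Geom.} {\bf 41} (1995), 573--734.

\bibitem{KM2}
P. B. Kronheimer and T. S. Mrowka,
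The structure of Donaldson's invariants for four-manifolds not of simple type,
unpublished manuscript.

\bibitem{Mring}
V. Mu\~noz,
Ring structure of the Floer cohomology of $\Y$,
{\em Topology} {\bf 38} (1999), 517--528, {\tt dg-ga/9710029}.

\bibitem{M}
V. Mu\~noz,
Fukaya-Floer homology of $\Y$ and applications,
{\em J. Differential Geom.} {\bf 53} (1999), 279--326, {\tt math/9804081}.
Numbering follows the arXiv version of April 1999.

\bibitem{Mbasic}
V. Mu\~noz,
Basic classes for four-manifolds not of simple type,
{\em Comm. Anal. Geom.} {\bf 8} (2000), 653--670, {\tt math/9811089}.

\bibitem{Mnon}
V. Mu\~noz,
Donaldson invariants of non-simple type $4$-manifolds, {\tt math/9909165}.

\bibitem{W}
W. Wieczorek,
Immersed spheres and finite type of Donaldson invariants, {\tt math/9811116}.

\end{thebibliography}
\end{document}
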